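\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ep{\varepsilon}

\title[Connectivity for generic frameworks]{Connectivity of equivalent generic frameworks in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two bar frameworks in $\R^d$ with the same edge lengths can always be joined by a flex in $\R^{2d}$. Gortler, Healy and Thurston proved that a generic framework which is not globally rigid can be joined to \emph{some} incongruent one already in $\R^{d+1}$. We determine what can happen to the others. The realizations of a generic rigid framework form a finite set, and the flexes in $\R^{d+1},\ldots,\R^{2d}$ define a chain of partitions of this set. For every $d\ge 2$ we prove that a chain of partitions of a set with more than one element occurs if and only if all blocks have even size and the last partition has only one block. In particular, the dimension $2d$ cannot be lowered, even for generic minimally rigid frameworks with exactly four realizations.
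\end{abstract}

\maketitle

\section{Introduction}

A basic problem of rigidity theory is to understand the placements of a graph in euclidean space which have prescribed edge lengths. Let $G=(V,E)$ be a finite connected graph. A {\it framework} in $\R^D$ is a map $q:V\to\R^D$. Two frameworks are {\it equivalent} if they have the same edge lengths, and {\it congruent} if they differ by an isometry. A {\it flex} is a continuous path of equivalent frameworks. We regard $\R^d$ as the span of the first $d$ coordinate vectors of $\R^D$.

Equivalent frameworks $p,q$ in $\R^d$ can always be joined by a flex in $\R^{2d}$: one follows the path $(p\cos t,\,q\sin t)$, $0\le t\le \pi/2$, and then a rigid motion. This is the leapfrog lemma of Alexander [Al] (see also Bezdek and Connelly [BzC]). For the related problem of expansive motions, Belk and Connelly [BlC] and Cheng, Tan and Zheng [CTZ] showed that $2d$ cannot be lowered. Their configurations are very special, since they depend on many exact coincidences of distances. A framework is called {\it generic} if its coordinates are algebraically independent over $\Q$. For such frameworks one additional dimension already has an effect.

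\begin{theorem}\label{ght} {\rm (Gortler, Healy and Thurston [GHT])}
Let $p$ be a generic framework in $\R^d$ which is equivalent to an incongruent framework in $\R^d$. Then $p$ can be joined to some incongruent framework in $\R^d$ by a flex in $\R^{d+1}$.
\end{theorem}

This leaves the following question open. Can a generic framework be joined to {\it every} equivalent framework in $\R^{d+1}$, and if not, which dimension is needed? As far as we know, the only available bounds were $d+1$ and $2d$, and the answer was unknown even in the plane.

We answer a more precise question. Let $p$ be a generic framework in $\R^d$ which is {\it rigid}, that is, all its flexes in $\R^d$ consist of congruent frameworks. The frameworks in $\R^d$ equivalent to $p$ fall into finitely many congruence classes. Denote the set of these classes by $\Sigma(p)$. For $D>d$, congruent frameworks in $\R^d$ are joined by a rigid motion of $\R^D$. Hence there is a partition $\Pi_D(p)$ of $\Sigma(p)$ in which two classes belong to the same block when they are joined by a flex in $\R^D$. Our main result describes all chains of partitions obtained in this way.

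\begin{theorem}\label{main}
Let $d\ge 2$, let $\Sigma$ be a finite set with more than one element, and let $\Pi_{d+1},\ldots,\Pi_{2d}$ be partitions of $\Sigma$, each of which refines the next. The following statements are equivalent.

(i) There are a generic rigid framework $p$ in $\R^d$ and a bijection $\Sigma\to\Sigma(p)$ which takes $\Pi_D$ to $\Pi_D(p)$ for all $d<D\le 2d$.

(ii) Every block of $\Pi_{d+1}$ has an even number of elements, and $\Pi_{2d}$ has only one block.

\noindent If (ii) holds, then the graph in (i) can be chosen minimally rigid, and the conclusion of (i) holds for all $p$ in a nonempty open set of frameworks of that graph.
\end{theorem}

If $\Sigma$ has four elements and $\Pi_{d+1}=\cdots=\Pi_{2d-1}$ consists of two pairs, we obtain the answer to the first question.

\begin{corollary}\label{four}
For every $d\ge2$ there is a generic minimally rigid framework $p$ in $\R^d$ which is equivalent to exactly three other frameworks in $\R^d$, up to congruence. One of them can be reached from $p$ by a flex in $\R^{d+1}$. The other two cannot be reached by a flex in $\R^{2d-1}$.
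\end{corollary}

So the leapfrog lemma is sharp for generic frameworks. Moreover, Theorem \ref{ght} cannot be improved to give two incongruent frameworks out of the three, even if $\R^{d+1}$ is replaced by $\R^{2d-1}$.

\medskip

\noindent {\bf Remarks.}
(a) The new part of Theorem \ref{main} is that (ii) implies (i). The parity condition comes from the method of [GHT], which develops an argument of Hendrickson [H]. We derive it in section 5.

(b) The universality theorems of Kapovich and Millson [KM] and of King [Kg] concern linkages with special edge lengths in a single ambient space. Here the lengths have to be generic, and one linkage has to be controlled in all the dimensions $d,\ldots,2d$.

(c) The construction has two parts. First we build switches, each of which can be thrown only when a prescribed number of extra dimensions is available. They are variants of the simplices with flaps of [BlC] and [CTZ], and we modify them so that they survive a perturbation of the lengths. This creates many unwanted realizations. We then attach a linkage which removes any chosen realizations in $\R^d$, but does not obstruct the required flexes in higher dimensions. Its main piece is a polygonal arm on a sphere. In $\R^d$ the arm lies on a circle, and closing it up is a subset sum problem, as in Saxe [S]. In higher dimensions the closed arms form a nonempty connected set, because the squared distance to the target has index at least two at the other relevant critical points.

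(d) Our graphs are obtained by successively attaching vertices of degree $d$. We do not determine which chains occur for graphs of higher connectivity.

\section{Frameworks and towers}

We collect the elementary facts that will be needed. For the general theory see Asimow and Roth [AR] and [GHT]. From now on $d\ge 2$, and $e_1,e_2,\ldots$ are the coordinate vectors. For a framework $q$ and for $\lambda\in\R^E$ we set
$$\ell(q)=\big(\|q(x)-q(y)\|^2\big)_{xy\in E},\qquad X_D(\lambda)=\{q:V\to\R^D \ :\ \ell(q)=\lambda\}.$$
The elements of $X_D(\lambda)$ are the {\it realizations} of $\lambda$ in $\R^D$. When the framework is understood, we use the same letter for a vertex and for its position. Since $G$ is connected, $\ell$ is proper on the space of frameworks which send a given vertex to $0$. This gives the following lemma.

\begin{lemma}\label{compact}
Let $\tau$ be a continuous function of frameworks in $\R^D$ which is invariant under congruence. If $\tau$ has no zero on $X_D(\lambda)$, then it has no zero on $X_D(\lambda')$ for $\lambda'$ close to $\lambda$.
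\end{lemma}

A {\it tower} is a graph with more than $d$ vertices, listed in such a way that the first $d$ vertices $o,u_1,\ldots,u_{d-1}$ are mutually adjacent and every later vertex is adjacent to exactly $d$ earlier ones, called its {\it parents}. A framework of a tower is {\it regular} if the first $d$ vertices are affinely independent, and every later vertex together with its parents is affinely independent.

At a regular framework the differential of $\ell$ is surjective. Indeed, suppose that there is a nontrivial linear relation between the differentials of the components of $\ell$, and consider the last vertex which lies on an edge involved in it. By varying only this vertex we get a linear relation between the edge vectors joining it to earlier vertices, which is impossible. A tower has $d|V|-\binom{d+1}{2}$ edges. By [AR], it is therefore minimally rigid in $\R^d$, and its regular frameworks in $\R^d$ are rigid.

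\begin{lemma}\label{stable}
Let $G$ be a tower and assume that all elements of $X_d(\lambda)$ are regular. Then $X_d(\lambda)$ consists of finitely many congruence classes, represented by $q_1,\ldots,q_n$, say. For $\lambda'$ close to $\lambda$ we have the following.

(a) $X_d(\lambda')$ consists of exactly $n$ classes. They have representatives $q_1',\ldots,q'_n$ such that $q_i'\to q_i$ as $\lambda'\to\lambda$.

(b) Let $d<D\le 2d$. If $q_i$ and $q_j$ are joined by a path of regular elements of $X_D(\lambda)$, then $q_i'$ and $q_j'$ are joined by a flex in $\R^D$.
\end{lemma}

\begin{proof}
The congruence classes of regular frameworks in $\R^d$ form a manifold of dimension $|E|$, on which $\ell$ is a local diffeomorphism. Together with properness, this gives the finiteness and (a).

The regular frameworks in $\R^D$ form an open set on which $\ell$ is a submersion. Lift the constant vector field $\lambda'-\lambda$ to this set, orthogonally to the fibres. If $\lambda'$ is close to $\lambda$, the time one flow of the lift is defined on the given path. It takes that path to a path in $X_D(\lambda')$ whose ends are close to $q_i$ and $q_j$. Around each of these two points there is a chart in which $\ell$ is a projection with connected fibres. Hence the ends can be joined to $q_i'$ and $q_j'$ within $X_D(\lambda')$.
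\end{proof}

By a {\it linkage} we mean a tower with prescribed edge lengths, where the lengths among $o,u_1,\ldots,u_{d-1}$ are those of the simplex $0,e_1,\ldots,e_{d-1}$. A realization is {\it pinned} if it places these vertices at these points. A {\it state} is a pinned realization in $\R^d$. Every realization in $\R^d$ is congruent to a state. Two different states are congruent exactly when they are mirror images in the hyperplane $e_d^{\perp}$.

A {\it regular path} in $\R^D$ is a smooth path of pinned regular realizations in $\R^D$. These realizations form a manifold, so any two points of a connected set of them are joined by a regular path.

Finally we recall what happens when a vertex is added. Let $a_1,\ldots,a_d\in\R^D$ be affinely independent, $D\ge d$. The set of points at prescribed distances from them is empty, or a single point of their affine hull, or a sphere of dimension $D-d$ disjoint from that hull. In the last case we call the distances {\it admissible}. This is an open condition on the points and the distances, and it does not depend on $D$. It holds if all the distances are equal and exceed the circumradius of $a_1,\ldots,a_d$. Spheres of positive dimension are connected, so we obtain the following lemma.

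\begin{lemma}\label{lift}
Consider finitely many regular paths of a linkage, in spaces of dimension greater than $d$, and $d$ vertices which are affinely independent along each path. Attach a new vertex with these parents. The lengths which are admissible along all the paths form a nonempty open subset of $\R^d$. For such lengths, each path extends to a regular path of the new linkage, and the positions of the new vertex at the two ends can be prescribed arbitrarily on the corresponding spheres.
\end{lemma}

\section{Connectivity for polygonal arms on a sphere}

The following principle is the one behind the connectivity theorems of Atiyah [At] and Kirwan [Ki] for moment maps. It was applied to a squared distance function outside symplectic geometry by Mare [M]. We include a proof of the version we need, in which the critical points may be degenerate.

\begin{lemma}\label{morse}
Let $U$ be a nonempty connected manifold and $f:U\to[0,b)$ a smooth function such that $f^{-1}([0,c])$ is compact for all $c<b$. Assume that at every critical point where $f>0$ the Hessian of $f$ has at least two negative eigenvalues. Then $f^{-1}(0)$ is nonempty and connected.
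\end{lemma}

\begin{proof}
The function attains its minimum, and by hypothesis this minimum is $0$. Suppose that $f^{-1}(0)$ is the disjoint union of two nonempty compact sets $Z_1,Z_2$. If $a>0$ is a sufficiently small regular value, no path in $f^{-1}([0,a])$ joins $Z_1$ to $Z_2$. Since $U$ is connected, such a path does exist in $f^{-1}([0,c])$ for some regular value $c\in(a,b)$.

Make $f$ a Morse function on $f^{-1}([a,c])$ by a $C^2$-small perturbation supported in the interior. The new critical points are close to old ones, so they have index at least two. Up to homotopy, $f^{-1}([0,c])$ is thus obtained from $f^{-1}([0,a])$ by attaching cells of dimension at least two. This does not join different components, a contradiction.
\end{proof}

Fix a point $x_0$ of the unit sphere $S^m$ and angles $\alpha_1,\ldots,\alpha_k\in(0,\pi)$. An {\it arm} starting at $x_0$ is a sequence $x_1,\ldots,x_k\in S^m$ such that $\langle x_{i-1},x_i\rangle=\cos\alpha_i$ for $1\le i\le k$.

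\begin{proposition}\label{arm}
There is $\delta>0$ with the following property. Assume that $m\ge2$, $k\ge5$, and $|\alpha_i-\pi/2|<\delta$ for $1\le i\le5$. Then for all $x_0,y\in S^m$, the set of arms which start at $x_0$ and satisfy $x_k=y$ is nonempty and connected.
\end{proposition}

\begin{proof}
The space $M$ of all arms starting at $x_0$ is an iterated bundle with fibre $S^{m-1}$. So it is a compact connected manifold of dimension $k(m-1)$. Call an arm {\it flat} if $x_0,\ldots,x_k$ lie on a great circle. The flat arms form $2^{k-1}$ disjoint copies of $S^{m-1}$, whose codimension in $M$ is at least $4$.

Suppose that an arm is a critical point of the function $\langle x_k,\eta\rangle$, where the vector $\eta$ is not a multiple of $x_k$. The Lagrange multiplier rule gives numbers $a_i,b_i$ such that
$$\eta=a_kx_{k-1}+b_kx_k,\qquad a_ix_{i-1}+b_ix_i+a_{i+1}x_{i+1}=0\quad(1\le i<k).$$
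We have $a_k\ne0$. Since consecutive points of the arm are linearly independent, descending induction shows that all $a_i$ are nonzero. Hence $x_0,\ldots,x_k$ lie in the plane spanned by $x_k$ and $\eta$. In particular, the map $x_k:M\to S^m$ is a submersion at all arms which are not flat.

Let $U\subset M$ be the open set where $x_k\ne-y$. The arms in $U$ which are not flat are obtained from $M$ by removing first the flat arms, and then a closed submanifold of codimension $m\ge2$. They form a connected set which is dense in $U$, so $U$ is connected. We apply Lemma \ref{morse} to
$$f:U\to[0,2),\qquad f=\tfrac12\|x_k-y\|^2=1-\langle x_k,y\rangle.$$

At a critical point with $f>0$ we have $x_k\neq\pm y$, so the arm lies on a great circle through $y$. It suffices to find two negative directions among the arms contained in a great $2$-sphere which has this circle as its equator. Let $\theta_i$ be the longitude of $x_i$, measured from $y$, and let $\varphi_i$ be its latitude. At the critical point $\varphi_i=0$ and $\theta_i-\theta_{i-1}=\sigma_i\alpha_i$, where $\sigma_i=\pm1$. The equations
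$$\cos\varphi_{i-1}\cos\varphi_i\cos(\theta_i-\theta_{i-1})+\sin\varphi_{i-1}\sin\varphi_i=\cos\alpha_i,$$
in which $\varphi_0=0$, show that $\varphi_1,\ldots,\varphi_k$ are local coordinates and that
$$\theta_i-\theta_{i-1}=\sigma_i\alpha_i+Q_i(\varphi)+O(\|\varphi\|^3),$$
where
$$Q_i(\varphi)=\frac{\sigma_i}{\sin\alpha_i}\Big(\varphi_{i-1}\varphi_i-\frac{\cos\alpha_i}{2}(\varphi_{i-1}^2+\varphi_i^2)\Big).$$
Now set $\varphi_5=\cdots=\varphi_k=0$. Then $f=1-\cos\theta_k$, and the quadratic part of $f$ is $Q_1+\cdots+Q_5$ times the value of $\sin\theta_k$ at the critical point. This value is nonzero, because $x_k\ne\pm y$. If $\alpha_1=\cdots=\alpha_5=\pi/2$, then
$$Q_1+\cdots+Q_5=\varphi_2(\sigma_2\varphi_1+\sigma_3\varphi_3)+\sigma_4\varphi_3\varphi_4,$$
which is a nondegenerate form of signature $(2,2)$. Choose $\delta$ so that the signature remains $(2,2)$ for all signs $\sigma_1,\ldots,\sigma_5$ and all $\alpha_1,\ldots,\alpha_5$ within $\delta$ of $\pi/2$. Then the Hessian of $f$ has at least two negative eigenvalues, as required.
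\end{proof}

\section{Switches and the selection of states}

Consider the complete graph on $o,u_1,\ldots,u_d$, placed at $0,e_1,\ldots,e_d$. We call it the {\it base}. Fix an integer $r$ with $1\le r\le d$. For $1\le i\le r$ we attach a vertex $v_i$ and vertices $v_{ij}$, where $1\le j\le r$ and $j\ne i$. The parents of all these vertices are $o$ and the $u_l$ with $l\ne i$. The formulas
\begin{equation}\label{throw}
v_i=\cos\psi\,e_i+\sin\psi\,e_{d+i},\qquad v_{ij}=v_i+{\rm sgn}(j-i)\,e_j,\qquad 0\le\psi\le\pi,
\end{equation}
define a motion in $\R^{d+r}$ along which all edge lengths are constant. We prescribe these lengths. Then (\ref{throw}) is a regular path between two states. Along it, the congruence invariant function
$$\tau=\langle v_1-o,\,u_1-o\rangle$$
goes from $1$ to $-1$. For $i\neq j$, three further distances are constant along this path:
\begin{equation}\label{braces}
\|v_i-v_{ij}\|^2=1,\qquad \|v_i-v_j\|^2=2,\qquad \|v_{ij}-v_{ji}\|^2=4.
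\end{equation}

We cannot add these pairs as edges, since the lengths would no longer be independent. Instead we fix $0<\ep<1/2$ and attach one new vertex $z$ for each pair $x,y$ which appears in (\ref{braces}). If $i,j$ are the indices involved in the pair, the parents of $z$ are $x$, $y$, and the $d-2$ vertices $u_l$ with $l\ne i,j$. We prescribe
\begin{equation}\label{window}
\|z-x\|=\ep,\qquad \|z-a\|^2=\|x-a\|^2+\ep^2\quad\text{for the other parents } a,
\end{equation}
where $\|x-a\|$ stands for its constant value along (\ref{throw}). The resulting linkage is called a {\it switch of rank $r$}.

\begin{proposition}\label{switch}
For sufficiently small $\ep$, a switch of rank $r$ has the following properties.

(a) It has finitely many states.

(b) Along (\ref{throw}), the parents of each vertex $z$ are affinely independent and the lengths (\ref{window}) are admissible.

(c) If $d\le D<d+r$, then $\tau$ does not vanish at any realization in $\R^D$.
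\end{proposition}

\begin{proof}
By (\ref{window}) and the triangle inequality, in every realization each distance $\|x-y\|$ differs by at most $2\ep$ from the value given in (\ref{braces}). In particular $x\ne y$. The vectors $x-o$ and $y-o$ are orthogonal to the orthonormal vectors $u_l-o$, $l\ne i,j$. Hence the parents of $z$ are affinely independent. The same is clearly true for the parents of the other vertices, which proves (a). It also proves the first claim in (b), since $x\ne y$ along (\ref{throw}). If $\nu$ is a unit vector orthogonal to the affine hull of the parents, then along (\ref{throw}) the point $z=x+\ep\nu$ satisfies (\ref{window}). This proves the second claim.

To prove (c), omit the vertices $z$ and consider a realization in $\R^D$ which satisfies (\ref{braces}) exactly. We may assume that the base is at $0,e_1,\ldots,e_d$. The distances to the parents give
$$v_i=t_ie_i+h_i,\qquad h_i\perp\R^d,\qquad t_i^2+\|h_i\|^2=1.$$
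They also give $v_{ij}=w_{ij}+{\rm sgn}(j-i)e_j$ with $w_{ij}\perp e_j$. The first equation in (\ref{braces}) reads $1+\|w_{ij}-v_i\|^2=1$, so $w_{ij}=v_i$. The second one gives $\langle h_i,h_j\rangle=0$. For $i<j$ the third one becomes
$$4=\|v_i-v_j+e_i+e_j\|^2=4+2(t_i-t_j).$$
Thus $h_1,\ldots,h_r$ are mutually orthogonal vectors of the same length, in a space of dimension $D-d<r$. They must vanish, and therefore $\tau=t_1=\pm1$. Now apply Lemma \ref{compact} to the graph in which the pairs (\ref{braces}) are edges. It shows that for small $\ep$ we still have $\tau\ne0$ when these distances are allowed to change by $2\ep$.
\end{proof}

The next result lets us keep exactly the states we want, at the price of doubling each of them.

\begin{proposition}\label{select}
Consider a linkage with finitely many states, and let $p_1,\ldots,p_N$ be distinct regular states of it, $N\ge1$. Let $\Gamma$ be a finite set of regular paths, each of which joins two of the $p_j$ in a space of dimension greater than $d$. Then one can attach vertices so that the new linkage has the following properties.

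(a) Up to congruence it has exactly $2N$ states $p_1^{\pm},\ldots,p_N^{\pm}$. They are regular, and $p_j^{\pm}$ extends $p_j$.

(b) The states $p_j^+$ and $p_j^-$ are joined by a regular path in $\R^{d+1}$.

(c) If a path of $\Gamma$ joins $p_i$ to $p_j$ in $\R^D$, then $p_i^+$ and $p_j^+$ are joined by a regular path in $\R^D$.
\end{proposition}

\begin{proof}
By adding constant paths in $\R^{d+1}$ to $\Gamma$, we may assume that every $p_j$ is an end of a path.

\smallskip

{\it Step 1: a vertex whose position determines the state.}
Let $w_1,\ldots,w_n$ be the vertices other than $o,u_1,\ldots,u_{d-1}$. For $1\le i\le n$ let $A_i$ consist of $w_i$ and $d-2$ of its parents, and put $A_{n+1}=\{o,u_1,\ldots,u_{d-2}\}$. Each $A_i$ has $d-1$ elements, which are affinely independent along all the paths. We attach vertices $c_0,\ldots,c_{n+1}$. The parents of $c_0$ are $o,u_1,\ldots,u_{d-1}$, and for $i\ge1$ the set of parents of $c_i$ is $A_i\cup\{c_{i-1}\}$. We choose the lengths successively, so that after attaching $c_i$ the following conditions hold.
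\begin{itemize}
\item[1.] The $p_j$ have been extended to regular states, and the paths of $\Gamma$ to regular paths between them.
\item[2.] If $i\le n$, then along the extended paths $c_i$ stays outside the affine hull of $A_{i+1}$.
\item[3.] There are finitely many states, and two states which agree on $c_i$ agree on all parents of $c_i$.
\end{itemize}

The parents of $c_i$ are affinely independent along the paths. This is clear for $i=0$, and for $i\ge1$ it is condition 2 for $c_{i-1}$. By Lemma \ref{lift}, condition 1 can be met for all vectors of squared lengths in a nonempty open subset of $\R^d$. We show that conditions 2 and 3 exclude only a set of measure zero. For a realization $q$ of the linkage constructed so far and a point $z$, let $m_q(z)\in\R^d$ be the vector of squared distances from $z$ to the parents of $c_i$.

For condition 2, we exclude the values $m_q(z)$ where $q$ runs through one of the paths and $z$ through the affine hull of $q(A_{i+1})$. For each path, these values form a smooth image of a manifold of dimension $1+(d-2)<d$.

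Next, let $q$ be a state in which the parents are affinely dependent. An affine dependence gives a nontrivial linear combination of the components of $m_q$ which is constant. So $m_q(\R^d)$ lies in a hyperplane, and we exclude it. Every other state has at most two extensions, so the number of states remains finite.

Finally, let $q,q'$ be states which place some parent at different points. If $m_q(z)=m_{q'}(z)$, then $z$ lies on the hyperplane which bisects these two points. We exclude the image of this hyperplane under $m_q$. This gives condition 3.

Put $s_0=c_{n+1}$. By repeated use of condition 3, the position of $s_0$ in a state determines those of $c_n,w_n,c_{n-1},\ldots,w_1,c_0$. Hence it determines the state.

\smallskip

{\it Step 2: the arm.}
Let $P$ be the linear span of $e_1,\ldots,e_{d-2}$. The distances from $s_0$ to $o,u_1,\ldots,u_{d-2}$ are prescribed. So in a pinned realization in $\R^D$, the vertex $s_0$ lies on the sphere
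$$\{b+\rho x \ :\ x\in\R^D,\ x\perp P,\ \|x\|=1\},$$
where $b\in P$ and $\rho$ are fixed. We have $\rho>0$ by regularity. We identify this sphere with $S^{D-d+1}$. For $D=d$ it is a circle, on which we measure angles by writing $x=\cos\theta\,e_{d-1}+\sin\theta\,e_d$. By Step 1, different states give different angles of $s_0$. Let $\Theta\subset[0,2\pi)$ be the finite set of these angles, and let $\theta_j$ be the angle given by $p_j$.

Put $k=N+5$. We attach vertices $s_1,\ldots,s_k$, where the parents of $s_i$ are $o,u_1,\ldots,u_{d-2},s_{i-1}$. The lengths are those which force $s_i$ to lie on the same sphere, at an angular distance $\alpha_i\in(0,\pi)$ from $s_{i-1}$. Then $s_i$ and its parents are always affinely independent.

The angles are chosen as follows. Take $\alpha_1,\ldots,\alpha_5$ as in Proposition \ref{arm}, and $\gamma\in\R$, so that these six numbers are linearly independent over $\Q$ modulo the rational span of $\Theta\cup\{\pi\}$. Define $\alpha_{5+j}\in(0,\pi)$, $1\le j\le N$, and $\beta$ by
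$$2\alpha_{5+j}\equiv\theta_j+\gamma\pmod{2\pi},\qquad \beta=\alpha_1+\cdots+\alpha_k-\gamma.$$
The independence shows that $\theta_j+\gamma\notin2\pi\Z$, so $\alpha_{5+j}$ exists. It also shows that $\beta\notin\pi\Z$, because $\alpha_1$ appears in $\beta$ with coefficient $1$.

A state of the new linkage is given by an angle $\theta\in\Theta$ and by the set $I\subset\{1,\ldots,k\}$ of the steps of the arm which are made in the negative direction. The angle of $s_k$ is then
$$\theta+\alpha_1+\cdots+\alpha_k-2\sum_{i\in I}\alpha_i.$$
It is congruent to $\beta$ exactly when
$$\theta+\gamma\equiv2\sum_{i\in I}\alpha_i\pmod{2\pi}.$$
Comparing the coefficients of $\alpha_1,\ldots,\alpha_5$ and $\gamma$, we see that this happens exactly when $I=\{5+j\}$ and $\theta=\theta_j$ for some $j$. So there are exactly $N$ states in which $s_k$ has angle $\beta$, one extending each $p_j$. The states in which $s_k$ has angle $-\beta$ are their mirror images.

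\smallskip

{\it Step 3: closing the arm.}
Let $y\in\R^d$ be the point of the circle with angle $\beta$. Since $\sin\beta\ne0$, the points $y,e_1,\ldots,e_{d-1}$ are affinely independent. Let $\nu\in\R^d$ be a unit normal to their affine hull. We attach a last vertex $z$, with parents $s_k,u_1,\ldots,u_{d-1}$. Its lengths are the distances from $y+\ep'\nu$ to $y,e_1,\ldots,e_{d-1}$, where $\ep'>0$.

By the triangle inequality, a state can be extended to $z$ only if $\|s_k-e_{d-1}\|$ is within $2\ep'$ of $\|y-e_{d-1}\|$. If $s_k$ has angle $\vartheta$, then
$$\|s_k-e_{d-1}\|^2=\|b\|^2+\rho^2+1-2\rho\cos\vartheta.$$
There are finitely many states. So if $\ep'$ is small enough, only those with $\vartheta\equiv\pm\beta$ can be extended. Each of the $N$ states with $\vartheta\equiv\beta$ has exactly two extensions $p_j^{\pm}$, given by $z=y\pm\ep'\nu$. They are regular. No two of the $p_j^\pm$ are mirror images, because $\beta\not\equiv-\beta$. This proves (a). The path $z=y+\ep'(\cos\psi\,\nu+\sin\psi\,e_{d+1})$, $0\le\psi\le\pi$, proves (b).

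To prove (c), let $q_t$, $0\le t\le1$, be the given path in $\R^D$, extended as in Step 1. Let $Y$ be the set of pairs consisting of a time $t$ and an arm on $S^{D-d+1}$ which starts at $q_t(s_0)$ and ends at $y$. This set is compact. Since $D-d+1\ge2$, Proposition \ref{arm} shows that all fibres of the projection $Y\to[0,1]$ are nonempty and connected. Hence $Y$ is connected. Placing $z$ at $y+\ep'\nu$, we map $Y$ onto a connected set of pinned regular realizations in $\R^D$ which contains $p_i^+$ and $p_j^+$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the parity condition. We use the following result of [GHT, section 2], where $K$ is the kernel of a suitably generic equilibrium stress matrix of $p$. The lower bound for $k$ and assertion (a) are due to Connelly [C]. For a minimally rigid graph nothing has to be proved, since one can take $K=\R^V$ and $L=\R^E$.

\begin{theorem}\label{kernel} {\rm (Connelly [C]; Gortler, Healy and Thurston [GHT])}
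Let $p$ be a generic rigid framework in $\R^d$ such that $\Sigma(p)$ has more than one element. There is a linear subspace $K\subset\R^V$ of dimension $k\ge d+2$, containing the constant functions, with the following properties.

(a) Every framework in $\R^d$ equivalent to $p$ belongs to $K^d$.

(b) The set $\ell(K^d)$ is contained in a linear subspace $L\subset\R^E$ of dimension $kd-\binom{d+1}{2}$.
\end{theorem}

\begin{proposition}\label{parity}
For $p$ as in Theorem \ref{kernel}, every block of $\Pi_{d+1}(p)$ has an even number of elements.
\end{proposition}

\begin{proof}
Put $\lambda=\ell(p)$. By [AR], the maximal rank of the differential of $\ell$ on frameworks in $\R^d$ is $d|V|-\binom{d+1}{2}$. Since $p$ is generic, this number is also the transcendence degree of $\Q(\lambda)$. The frameworks at which the rank is smaller are mapped to a semialgebraic set of smaller dimension, defined over $\Q$. This set cannot contain $\lambda$. So at every $q\in X_d(\lambda)$ the kernel of the differential has dimension $\binom{d+1}{2}$. As $|V|\ge d+2$, it follows in particular that $q$ spans $\R^d$ affinely.

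Let $M$ be the manifold of congruence classes of those frameworks in $K^d$ which span $\R^d$ affinely. Then $\dim M=\dim L$, and $\ell:M\to L$ is a local diffeomorphism at each point of $\Sigma(p)$. By properness, for $\lambda'\in L$ close to $\lambda$, the fibre $\Sigma'$ of this map over $\lambda'$ consists of one regular point near each point of $\Sigma(p)$. With one vertex placed at $0$, the set $X_{d+1}(\lambda)$ is compact and semialgebraic. It has finitely many components, and they are path connected. If $\lambda'$ is close to $\lambda$, then $X_{d+1}(\lambda')$ is covered by disjoint neighbourhoods of them. Thus two points of $\Sigma'$ which are joined by a flex in $\R^{d+1}$ correspond to points in the same block of $\Pi_{d+1}(p)$. It suffices to divide $\Sigma'$ into pairs which are joined in this way, for one such $\lambda'$.

Choose a nonconstant $h\in K$ and regard it as a framework in $\R$. Then $\ell(h)$ is a nonzero vector of $L$, with nonnegative entries. The frameworks in $K^d$ which do not span $\R^d$ are mapped by $\ell$ to a semialgebraic set of dimension at most
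$$k(d-1)-\binom d2=\dim L-(k-d)\le\dim L-2.$$
By Sard's theorem, we can choose $\lambda'$ so that the line $\lambda'+\R\,\ell(h)$ misses this set and is transverse to $\ell:M\to L$. Then
$$C=\{[q]\in M\ :\ \ell(q)=\lambda'-s\,\ell(h)\ \text{for some } s\ge0\}$$
is a one-dimensional manifold with boundary $\Sigma'$. It is compact, because all edge lengths are bounded on it and the line misses the set above. Its arcs divide $\Sigma'$ into pairs. Along an arc, the frameworks $(q,\sqrt s\,h)$ in $\R^{d+1}$ have squared edge lengths $\ell(q)+s\,\ell(h)=\lambda'$. So they form a flex between the two ends.
\end{proof}

{\it Proof of Theorem \ref{main}.}
That (i) implies (ii) follows from Proposition \ref{parity} and the leapfrog lemma.

Assume (ii). Divide every block of $\Pi_{d+1}$ into pairs, call the pairs $T_1,\ldots,T_N$, and denote by $\Pi_d$ the partition of $\Sigma$ into these pairs. For every $D$ with $d\le D<2d$ and every block $B$ of $\Pi_D$, take a switch of rank $D-d+1$ as in Proposition \ref{switch}. We say that it has {\it level} $D$, and we denote its function $\tau$ by $\tau_{D,B}$. Glue all these switches along their bases. The result is a linkage with finitely many states.

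For each $j$ choose a state $p_j$ in which every switch is at one of the two ends of the path (\ref{throw}), in such a way that
$$\tau_{D,B}(p_j)=\begin{cases}\ \ 1&\text{if } T_j\subset B,\\ -1&\text{otherwise.}\end{cases}$$
By Proposition \ref{switch} (b), such states exist and are regular. They are distinct, because of the switches of level $d$.

Let $d<D\le2d$ and suppose that $T_i$ and $T_j$ lie in the same block of $\Pi_D$. Then every switch of level at least $D$ is at the same end of (\ref{throw}) in $p_i$ and in $p_j$. The other switches have rank at most $D-d$, so we can throw them in $\R^D$, one after the other. By Proposition \ref{switch} (b) and Lemma \ref{lift}, this gives a regular path in $\R^D$ from $p_i$ to $p_j$. Let $\Gamma$ contain one such path for each of these triples $(i,j,D)$.

Proposition \ref{select} now gives a linkage, with graph $G$ and squared lengths $\lambda$, whose states up to congruence are the $p_j^{\pm}$. We identify the two elements of $T_j$ with $p_j^+$ and $p_j^-$. Let $p$ be any framework of $G$ in $\R^d$ which is sufficiently close to $p_1^+$, and put $\lambda'=\ell(p)$. The graph $G$ is a tower and $p$ is regular, so $G$ is minimally rigid and $p$ is rigid. Lemma \ref{stable} (a) gives a bijection $\Sigma\to\Sigma(p)$.

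If two elements of $\Sigma$ lie in the same block of $\Pi_D$, where $d<D\le 2d$, then the corresponding states are joined by a regular path in $\R^D$, by Proposition \ref{select} (b) and (c). By Lemma \ref{stable} (b), their images lie in the same block of $\Pi_D(p)$.

If they lie in different blocks of $\Pi_D$, then $D<2d$. Let $B$ be the block which contains the first one. The function $\tau_{D,B}$ has opposite signs at the two states, hence also at the two nearby realizations of $\lambda'$. It has no zero on $X_D(\lambda)$, by Proposition \ref{switch} (c), and therefore none on $X_D(\lambda')$, by Lemma \ref{compact}. So the two realizations are not joined by a flex in $\R^D$.

Thus the bijection takes $\Pi_D$ to $\Pi_D(p)$ for all $d<D\le 2d$ and all $p$ in a neighbourhood of $p_1^+$. This neighbourhood contains generic frameworks.
\hfill $\square$

\medskip

We end with two families of towers which show the two extreme behaviours.

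{\bf Example 1.} Suppose that the parents of every vertex of a tower are mutually adjacent, and let $p$ be generic. Then each set of parents keeps its shape in all realizations. For $D>d$ the pinned realizations therefore form an iterated bundle with fibre $S^{D-d}$, which is connected. So all $2^{|V|-d-1}$ elements of $\Sigma(p)$ are joined to each other in $\R^{d+1}$.

{\bf Example 2.} If we do not ask for a prescribed number of realizations, a single switch of rank $d$ is enough to force the dimension $2d$. It has regular states with $\tau=1$ and $\tau=-1$. Both persist under a small change of the lengths, and $\tau$ still has no zero on the realizations in $\R^{2d-1}$. This switch has $3d^2-d+1$ vertices. For $d=2$ we obtain a minimally rigid graph with $11$ vertices and $19$ edges, a generic framework of it in the plane, and an equivalent framework in the plane which cannot be reached from it by a flex in $\R^3$.

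\end{document}
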